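\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\n}{\mathfrak n}
\newcommand{\g}{\mathfrak g}
\newcommand{\U}{\mathrm U}
\newcommand{\rH}{\mathrm H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CS}{\mathcal S}
\newcommand{\CO}{\mathcal O}
\newcommand{\Smod}{\mathcal{S}mod}
\newcommand{\CJ}{\mathrm{CJ}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ov}{\overline}
\newcommand{\Nh}{\widehat N}

\begin{document}

\title[Flat vectors and Casselman's comparison theorem]{Flat Vectors, the Canonical Bernstein--Zelevinsky Filtration and Casselman's Comparison Theorem}
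\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Casselman's comparison theorem, for every parabolic subgroup of a real reductive group, and of the canonical Bernstein--Zelevinsky filtration of Wu and Yu. Both come from one statement about a nilpotent group with dilations. Its proof consists of a first order differential inequality, a telescoping sum and Borel's lemma.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Let $P=LN$ be a parabolic subgroup of a real reductive group $G$, and let $\pi$ be a Casselman--Wallach representation of $G$. One may study $\pi|_P$ by taking $\n$-homology, or by cutting $\pi$ into pieces according to its $N$-spectrum, as Bernstein and Zelevinsky \cite{BZ77} did over $p$-adic fields. Wu and Yu \cite{WY} proved theorems of both kinds. In both, the difficulty lies in the kernel of the map to the smooth Casselman--Jacquet module. For a representation $\sigma$, we write this module and this kernel as
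\[
\CJ^\infty(\sigma):=\varprojlim_k\sigma/\ov{\n^k\sigma},
\qquad
\sigma^\circ:=\bigcap_k\ov{\n^k\sigma}.
\]

We treat the kernel directly. Choose $H$ in the center of $\operatorname{Lie}(L)$ such that $\operatorname{ad}H$ is diagonalizable on $\operatorname{Lie}(N)$ with positive integer eigenvalues, and put $A=\exp(\R H)$. The following theorem involves only the group $AN$. The group $N$ need not be abelian.

\begin{theorem}\label{key}
Let $\sigma$ be a smooth Fr\'echet representation of $AN$ of moderate growth. Assume that
\begin{equation}\tag{F}\label{F}
p(H)\sigma\subset\n\sigma\quad\text{for some non-zero polynomial }p.
\end{equation}
\begin{enumerate}
\item We have $\rH_i(\n,\sigma^\circ)=0$ for all $i\ge0$.
\item The natural maps $\sigma/\sigma^\circ\to\varprojlim_k\sigma/\n^k\sigma\to\CJ^\infty(\sigma)$ are well defined topological isomorphisms.
\end{enumerate}
\end{theorem}

Casselman--Wallach representations satisfy \eqref{F}, by the Harish-Chandra homomorphism.

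\subsection{Spectral reduction}
The first consequence is Casselman's comparison conjecture \cite[Conjecture 10.3]{Vog08}.

\begin{theorem}\label{comparison}
For all $G$, $P$, $\pi$ and $i$, the space $\rH_i(\n,\pi)$ is Hausdorff and is a Casselman--Wallach representation of $L$. The inclusion $\pi_K\subset\pi$ induces an isomorphism
\[
\rH_i(\n,\pi_K)^\infty\simeq\rH_i(\n,\pi).
\]
\end{theorem}

Casselman's own argument is unpublished. Proofs for minimal $P$ were given in \cite{HT98,LLY21}. Wu and Yu \cite{WY} treated $\GL_n(\R)$, $\GL_n(\C)$ and certain parabolic subgroups of even orthogonal groups. They used the coarse spectral filtration of \cite{WZ}, results of \cite{CWYZ}, and an equivalence between two categories of complete modules.

Xiao and Yu \cite{XY} then proved the theorem for linear reductive groups, also using \cite{CWYZ}. To compare $\pi$ with $\CJ^\infty(\pi)$, they resolve $\pi$ by principal series, pass to distributions, and filter these by Bruhat cells and by normal order. They then compute cohomology along unipotent fibers by an induction on central subgroups. Theorem~\ref{key} replaces all of these steps. It is reported in \cite{XY} that H.~Xue has a different proof; we have not seen it and make no comparison with it.

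\subsection{Spectral decomposition}
Suppose that $N$ is abelian and that $P$ has finitely many orbits on the unitary dual $\Nh$. Choose closed sets
\[
\emptyset=Z_0\subset Z_1=\{0\}\subset\dots\subset Z_s=\Nh
\]
such that each $\CO_\ell=Z_{\ell+1}\setminus Z_\ell$ is an orbit. For $\phi\in\Nh$, let $S_\phi$ be its stabilizer in $P$, and put
\[
\sigma(\phi):=\sum_{X\in\n}(X-d\phi(X))\sigma,\qquad \Psi_\phi(\sigma):=\sigma/\sigma(\phi).
\]
A \emph{Mackey induction} is a Schwartz induced representation $\ind_{S_\phi}^P\tau$, where $N$ acts on $\tau$ by $\phi$. The standing hypothesis of \cite[Section 3.1]{WY} is that principal series have coarse spectral filtrations. By the definition of these filtrations, it implies the following.
\begin{itemize}
\item[$\spadesuit$] The restriction to $P$ of each principal series of $G$ can be built from Mackey inductions by repeatedly forming extensions and countable inverse limits.
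\end{itemize}
We give new proofs of the next two theorems of \cite{WY}.

\begin{theorem}\label{general}
Assume $\spadesuit$, and let $\pi$ be a Casselman--Wallach representation of $G$. The subspaces $\pi_\ell:=\CS(\Nh\setminus Z_\ell)\cdot\pi$ are closed, and they form a $P$-stable filtration $\pi=\pi_0\supset\dots\supset\pi_s=0$. There are functorial isomorphisms
\begin{enumerate}
\item $\pi_0/\pi_1\simeq\CJ^\infty(\pi)$;
\item $\pi_\ell/\pi_{\ell+1}\simeq\ind_{S_\phi}^P\Psi_\phi(\pi)$, whenever $\CO_\ell$ is open in $\Nh$ and $\phi\in\CO_\ell$.
\end{enumerate}
\end{theorem}

Our proof shows in addition that the closedness of $\pi_1$ and statement (1) hold without $\spadesuit$.

For the mirabolic subgroup $M_n\subset\GL_n$, the proof uses neither $\spadesuit$ nor principal series. The functors $I$ and $D^k$ below are recalled in Section~\ref{mirabolic}.

\begin{theorem}\label{BZ}
The restriction to $M_n$ of a Casselman--Wallach representation $\pi$ of $\GL_n(\R)$ or $\GL_n(\C)$ has a functorial filtration $\pi=\pi_0\supset\dots\supset\pi_n=0$ by closed subrepresentations, with
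\[
\pi_k/\pi_{k+1}\simeq I^k(D^{k+1}(\pi))\qquad(0\le k\le n-1).
\]
\end{theorem}

\subsection{The method and its sources}
Over a $p$-adic field, a vector dies in the Jacquet module exactly when its averages over large compact subgroups of $N$ vanish \cite[2.33]{BZ76}. We prove an Archimedean substitute. Under \eqref{F}, the averages of a vector of $\sigma^\circ$ against dilates of a bump function decay faster than any exponential. A telescoping sum then writes the vector as an element of $\n\sigma^\circ$, with no closure. The same sum, applied to the cycles of the Koszul complex, kills all the higher homology.

This argument, in Sections~\ref{decay-sec} and~\ref{acyclic-sec}, is the main new point. Its differential inequality is adapted from the classical theory of asymptotics of matrix coefficients; see \cite[4.4]{Wal88} and \cite[15.2]{Wal92}. The telescoping sum is a form of Calder\'on's reproducing formula.

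The other steps follow earlier work, and we prove them here in the form we need.
\begin{itemize}
\item Chan, Wu, Yu and Zhang \cite{CWYZ} used seminorm estimates to show, without \eqref{F}, that $\sigma\to\CJ^\infty(\sigma)$ is onto, and that $\n\sigma^\circ$ and $\CS(\Nh\setminus\{0\})\cdot\sigma$ are \emph{dense} in $\sigma^\circ$. Lemma~\ref{level}, and the use of Frobenius reciprocity for it, are also theirs.
\item The plan of comparing homology through completions, Lemma~\ref{algebraic}, and the description of the open spectrum by the action map come from \cite{WY}. The last of these builds on du Cloux \cite{dC91}.
\item The splitting of the Koszul complex by total weight in Section~\ref{comp-sec} appears in \cite[Section 2]{XY}.
\end{itemize}
No result of \cite{CWYZ,WY,WZ,XY} is assumed. The proof of Theorem~\ref{comparison} does not use Section~\ref{BZ-sec}.

\subsection{Notation and conventions}
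Groups are almost linear Nash groups, and Gothic letters denote complexified Lie algebras. We choose a maximal compact subgroup $K\subset G$ whose Cartan involution preserves $L$, and put $K_L=K\cap L$. We write $\Smod_Q$ for the category of smooth Fr\'echet representations of moderate growth of a group $Q$.

The space $\n^k\sigma$ is the algebraic span of the vectors $Y_1\cdots Y_kv$ with $Y_j\in\n$ and $v\in\sigma$. Homology is that of the Koszul complex $\wedge^\bullet\n\otimes\sigma$, with the subquotient topology. The functors $\ind$ and $\Psi_\phi$ are unnormalized; the usual normalizing characters cancel in their composite.

We fix a basis $X_1,\dots,X_r$ of $\operatorname{Lie}(N)$ with $[H,X_i]=m_iX_i$, so that $m_i\ge1$, and put $a_t=\exp(tH)$. Moderate growth implies that for each continuous seminorm $q$ there are $d$ and a continuous seminorm $q'$ with
\begin{equation}\label{growth}
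q(a_tv)\le e^{d|t|}q'(v),\qquad q(\exp(X)v)\le(1+|X|)^dq'(v)\quad(X\in\operatorname{Lie}(N)).
\end{equation}
For $f\in C_c^\infty(N)$ we put $f*v=\int_Nf(n)\,nv\,dn$.

A family of vectors $v_t$, indexed by real or integer $t\ge0$, is \emph{rapid} if $q(v_t)=O(e^{-Rt})$ for every $R$ and every continuous seminorm $q$. By \eqref{growth}, if $v_t$ is rapid then so is $e^{ct}a_tv_t$, for any constant $c$.

\section{Preliminary}

\subsection{Taylor's formula and Borel's lemma}
For $x\in\R^r$ put $X(x)=\sum x_iX_i$. Define $X^{(\alpha)}\in\U(\n)$ by $X(x)^j/j!=\sum_{|\alpha|=j}x^\alpha X^{(\alpha)}$. These symmetrized monomials form a basis of $\U(\n)$.

\begin{lemma}\label{taylor}
Let $\sigma\in\Smod_N$, $\varphi\in\CS(\R^r,\sigma)$ and $k\ge1$. Then
\[
\int\exp(X(x))\varphi(x)\,dx\equiv\sum_{|\alpha|<k}X^{(\alpha)}\int x^\alpha\varphi(x)\,dx\pmod{\n^k\sigma}.
\]
In particular, $v-f*v\in\n\sigma$ if $\int f=1$.
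\end{lemma}

\begin{proof}
By Taylor's formula, the difference of the two sides is
\[
\int X(x)^k\int_0^1\frac{(1-u)^{k-1}}{(k-1)!}\exp(uX(x))\varphi(x)\,du\,dx.
\]
Expand $X(x)^k$ and take the operators $X_{i_1}\cdots X_{i_k}$ outside. The remaining integrals converge by \eqref{growth}.
\end{proof}

We also use Borel's lemma: every formal power series on $\R^r$ with coefficients in a Fr\'echet space is the Taylor series at $0$ of a compactly supported smooth function. By Fourier transform, the moments $\int x^\alpha\varphi(x)\,dx$ of a function $\varphi\in\CS(\R^r,\sigma)$ can therefore be prescribed arbitrarily.

\subsection{The finiteness condition}

\begin{lemma}\label{finite}
\begin{enumerate}
\item Every Casselman--Wallach representation $\pi$ of $G$ satisfies \eqref{F}.
\item If $\sigma$ satisfies \eqref{F}, then for every $k$ there is a monic polynomial $p_k$ with $p_k(H)\sigma\subset\n^k\sigma$.
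\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Harish-Chandra homomorphism $\gamma:\mathcal Z(\g)\to\mathcal Z(\mathfrak l)$ between the centers of the enveloping algebras satisfies $z-\gamma(z)\in\n\U(\g)$. Moreover $\mathcal Z(\mathfrak l)$ is a finite module over the image of $\gamma$. An ideal of finite codimension in $\mathcal Z(\g)$ kills $\pi$, so an ideal of finite codimension in $\mathcal Z(\mathfrak l)$ kills $\pi/\n\pi$. The latter ideal contains a non-zero polynomial in $H$.

(2) As an $H$-module, $\n^j\sigma/\n^{j+1}\sigma$ is a quotient of $\n^{\otimes j}\otimes\sigma/\n\sigma$. It is therefore killed by a finite product of translates of $p(H)$. Multiply these products over $j<k$.
\end{proof}

\subsection{Results quoted from the literature}
\begin{enumerate}
\item[(Q1)] \emph{Globalization} (\cite{Cas89}, \cite[Chapter 11]{Wal92}). A Casselman--Wallach representation is an object of $\Smod_G$ whose $K$-finite vectors form a Harish-Chandra module. The functor $\pi\mapsto\pi_K$ is an equivalence onto the category of Harish-Chandra modules. Its inverse $E\mapsto E^\infty$ is exact, and morphisms have closed image. Parabolic induction and tensoring with a finite-dimensional representation preserve the Casselman--Wallach property. Each irreducible $\pi$ embeds in a principal series.

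\item[(Q2)] \emph{Finiteness} (\cite{CO78}, \cite[Proposition 2.24]{HS83}). Let $\n^0\supset\n$ be the nilradical of a minimal parabolic subgroup contained in $P$. A Harish-Chandra module $E$ of $G$ is finitely generated over $\U(\n^0)$, and each $\rH_i(\n,E)$ is a Harish-Chandra module of $L$.

\item[(Q3)] \emph{Artin--Rees} (\cite{McC67}; see also \cite[Theorem 2.1]{SW82}). The ideal $\n\U(\n^0)$ of the Noetherian ring $\U(\n^0)$ has the Artin--Rees property. Hence $\CJ(E):=\varprojlim_kE/\n^kE$ is an exact functor on finitely generated $\U(\n^0)$-modules.

\item[(Q4)] \emph{Schwartz induction} (\cite[Section 2]{dC91}, \cite[Sections 6--7]{CS21}). Let $S\subset P$ be a Nash subgroup and $\tau\in\Smod_S$. Then $\ind_S^P\tau$ is the image of $\CS(P,\tau)$ under $\varphi\mapsto(g\mapsto\int_Sh\varphi(h^{-1}g)\,dh)$, with the quotient topology and the action by right translation. This functor is exact. For $\sigma\in\Smod_P$, the map $F\mapsto(g\mapsto gF(Sg))$ identifies $\CS(S\backslash P,\sigma)$ with $\ind_S^P(\sigma|_S)$.

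\item[(Q5)] \emph{Schwartz functions} (\cite[Theorem 5.4.1]{AG08}, with the nuclearity of $\CS(\Omega)$). For an open semialgebraic set $\Omega\subset\R^r$, the space $\CS(\Omega,\sigma)=\CS(\Omega)\widehat\otimes\sigma$ consists of the functions in $\CS(\R^r,\sigma)$ that vanish to infinite order outside $\Omega$.
\end{enumerate}
Section~\ref{flat-sec} uses none of these, and Theorem~\ref{comparison} uses only (Q1)--(Q3).

\section{Flat vectors}\label{flat-sec}

In this section we prove Theorem~\ref{key}. All representations lie in $\Smod_{AN}$.

\begin{definition}
A vector $v$ is \emph{flat} if the family $f*a_{-t}v$ $(t\ge0)$ is rapid for every $f\in C_c^\infty(N)$.
\end{definition}

For example, let $x\in N=\R$ act on $\CS(\R)$ by multiplication by $e^{ix\xi}$, and let $a_tv(\xi)=v(e^t\xi)$. Then $f*a_{-t}v$ is the function $\hat f(\xi)v(e^{-t}\xi)$. So $v$ is flat exactly when it vanishes to infinite order at $0$.

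\subsection{Decay}\label{decay-sec}

\begin{lemma}\label{decay}
If $\sigma$ satisfies \eqref{F}, then every vector of $\sigma^\circ$ is flat.
\end{lemma}

\begin{proof}
Fix $f\in C_c^\infty(N)$ and a continuous seminorm $q$. By \eqref{growth} there are $d$ and $q'$ such that
\[
q(g*a_{-t}w)\le\|g\|_{L^1}\,e^{dt}q'(w)
\]
for all $t\ge0$, all $w\in\sigma$, and all $g\in C_c^\infty(N)$ supported in $\operatorname{supp}f$. If $u=X_{i_1}\cdots X_{i_k}$, then $a_{-t}u=e^{-mt}ua_{-t}$ with $m\ge k$. Integration by parts moves $u$ onto $f$ without enlarging its support. Hence
\begin{equation}\label{first}
q(f*a_{-t}v)=O(e^{(d-k)t})\qquad\text{for }v\in\n^k\sigma,
\end{equation}
where $d$ does not depend on $k$. We must pass from $\n^k\sigma$ to its closure.

Let $R$ be a real number that is not the real part of a root of any of the polynomials $p_k$ of Lemma~\ref{finite}. This excludes only countably many values. Put
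\[
\nu(v):=\sup_{t\ge0}e^{Rt}q(f*a_{-t}v)\in[0,\infty],
\]
and fix $k\ge d+R$. By \eqref{first}, $\nu$ is finite on $\n^k\sigma$. We claim that
\begin{equation}\label{ode}
\nu(v)\le q(f*v)+\frac{\nu((H-\lambda)v)}{|R-\operatorname{Re}\lambda|}\qquad(v\in\n^k\sigma,\ \operatorname{Re}\lambda\ne R).
\end{equation}
Indeed, the function $y(t)=e^{\lambda t}f*a_{-t}v$ has derivative $-e^{\lambda t}f*a_{-t}(H-\lambda)v$. Thus
\[
q(y'(t))\le e^{(\operatorname{Re}\lambda-R)t}\,\nu((H-\lambda)v).
\]
If $\operatorname{Re}\lambda>R$, integrate from $0$ to $t$. If $\operatorname{Re}\lambda<R$, then $q(y(t))\to0$ because $\nu(v)<\infty$, and we integrate from $t$ to $\infty$. In both cases, multiplying by $e^{(R-\operatorname{Re}\lambda)t}$ gives \eqref{ode}.

The space $\n^k\sigma$ is $H$-stable, so we may apply \eqref{ode} to the linear factors of $p_k$ in turn. We obtain a constant $C$ and a continuous seminorm $q''$ on $\sigma$ such that
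\begin{equation}\label{apriori}
e^{Rt}q(f*a_{-t}v)\le q''(v)+C\,\nu(p_k(H)v)\qquad(v\in\n^k\sigma,\ t\ge0).
\end{equation}
The function $v\mapsto\nu(p_k(H)v)$ is a supremum of continuous seminorms. It is finite on \emph{all} of $\sigma$, since $p_k(H)\sigma\subset\n^k\sigma$. By the Banach--Steinhaus theorem it is continuous. So \eqref{apriori} extends by continuity to $\ov{\n^k\sigma}$, which contains $\sigma^\circ$. As $R$ can be arbitrarily large, the lemma follows.
\end{proof}

\subsection{Acyclicity}\label{acyclic-sec}

\begin{lemma}\label{acyclic}
If every vector of $\tau$ is flat, then $\rH_i(\n,\tau)=0$ for all $i\ge0$.
\end{lemma}

\begin{proof}
\textbf{Step 1: $\tau=\n\tau$.} Fix $f\in C_c^\infty(N)$ with $\int f=1$, and put $T_jv=a_j(f*a_{-j}v)$. Then $(T_0-T_1)v=g*v$ for a function $g\in C_c^\infty(N)$ of integral zero.

By the Poincar\'e lemma with compact supports, $g$ is the divergence of a compactly supported vector field on $N\simeq\R^r$. Expand this field in the right invariant fields attached to the $X_i$, which preserve Haar measure. Integration by parts gives functions $g_i\in C_c^\infty(N)$ with $g*v=\sum_iX_i(g_i*v)$ for all $v$. Conjugating by $a_j$, we get
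\[
T_jv-T_{j+1}v=\sum_iX_i\,e^{m_ij}a_j(g_i*a_{-j}v).
\]
Since $v$ is flat, the sequences $T_jv$ and $e^{m_ij}a_j(g_i*a_{-j}v)$ are rapid. Summing over $j\ge0$ gives
\[
f*v=\sum_iX_i\Big(\sum_{j\ge0}e^{m_ij}a_j(g_i*a_{-j}v)\Big)\in\n\tau.
\]
By Lemma~\ref{taylor}, $v\in\n\tau$.

\textbf{Step 2: all degrees.} Let $AN$ act diagonally on $\wedge^i\n\otimes\tau$. Take a basis $e_b$ of $\wedge^i\n$ with $He_b=\mu_be_b$, and write $ne_b=\sum_{b'}c_{b'b}(n)e_{b'}$. Then
\[
f*a_{-t}(e_b\otimes v)=e^{-\mu_bt}\sum_{b'}e_{b'}\otimes\big((fc_{b'b})*a_{-t}v\big)
\]
for every $f\in C_c^\infty(N)$. So every vector of $\wedge^i\n\otimes\tau$ is flat.

The cycles form a closed subrepresentation $Z$ of $\wedge^i\n\otimes\tau$, and Step 1 gives $Z=\n Z$. By Cartan's formula, $Xz=\pm\partial(X\wedge z)$ for $X\in\n$ and $z\in Z$. Hence every cycle is a boundary.
\end{proof}

\subsection{Completion}

\begin{lemma}\label{onto}
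The maps $\sigma\to\varprojlim_k\sigma/\n^k\sigma$ and $\sigma\to\CJ^\infty(\sigma)$ are surjective.
\end{lemma}

\begin{proof}
An element of the first limit is represented by a formal series $\sum_{k\ge0}u_k$ with $u_k\in\n^k\sigma$. A product of $k$ of the $X_i$ has $H$-weight at least $k$. It therefore involves only those $X^{(\alpha)}$ with $|\alpha|\ge k/\max_im_i$. So the series can be regrouped as $\sum_\alpha X^{(\alpha)}w_\alpha$, where each $w_\alpha\in\sigma$ is a finite sum. Choose $\varphi\in\CS(\R^r,\sigma)$ with moments $w_\alpha$. By Lemma~\ref{taylor}, $\int\exp(X(x))\varphi(x)\,dx$ is a preimage.

An element of $\CJ^\infty(\sigma)$ is represented by $\sum u_k$ with $u_k\in\ov{\n^k\sigma}$. Write $u_k=u_k'+u_k''$, where $u_k'\in\n^k\sigma$ and the $u_k''$ are so small that $\sum u_k''$ converges in $\sigma$. The tail $\sum_{k\ge l}u_k''$ lies in $\ov{\n^l\sigma}$. So a preimage is obtained by adding $\sum u_k''$ to a preimage of $\sum u_k'$.
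\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
Part (1) follows from Lemmas~\ref{decay} and~\ref{acyclic}. In particular $\sigma^\circ=\n\sigma^\circ$, so $\sigma^\circ=\bigcap_k\n^k\sigma$. Both surjections of Lemma~\ref{onto} thus have kernel $\sigma^\circ$, and the maps in (2) are continuous bijections. Their composite is a homeomorphism by the open mapping theorem. Hence so is each of them.
\end{proof}

\section{Canonical Bernstein--Zelevinsky filtration}\label{BZ-sec}

\subsection{General theory}
In this subsection $P=LN$ is an almost linear Nash group with abelian unipotent radical $N$, and $\sigma\in\Smod_P$. The group $P$ acts on $\Nh$ by $(g\xi)(n)=\xi(g^{-1}ng)$. It acts on $\CS(\Nh,\sigma)$ by $(gF)(\xi)=gF(g^{-1}\xi)$.

Write $F\in\CS(\Nh,\sigma)$ as $F(\xi)=\int_N\check F(n)\xi(n)\,dn$, and define the action map
\[
\Theta(F):=\int_Nn\check F(n)\,dn.
\]
It is continuous and $P$-equivariant. It is surjective, as one sees by taking $\check F(n)=f(n)n^{-1}v$ with $\int f=1$. For $e\in\CS(\Nh)$ put $e\cdot v=\Theta(e\otimes v)$. For an open semialgebraic set $\Omega\subset\Nh$ put
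\[
\sigma_\Omega:=\CS(\Omega)\cdot\sigma=\Theta(\CS(\Omega,\sigma)),
\]
with the quotient topology. By the open mapping theorem, $\sigma_\Omega$ is closed in $\sigma$ if and only if this topology is the subspace topology.

Define $\Delta:\CS(\Nh,\n\otimes\sigma)\to\CS(\Nh,\sigma)$ by $\Delta(X\otimes F)(\xi)=(X-d\xi(X))F(\xi)$. The usual rules for the Fourier transform give
\begin{equation}\label{rules}
\Theta(eF)=e\cdot\Theta(F),\qquad\Theta(d\xi(X)F)=X\Theta(F),\qquad\Theta\circ\Delta=0.
\end{equation}
Lemma~\ref{taylor} with $k=1$, applied to $\sigma\otimes\phi^{-1}$ and the function $\phi\check F$, gives
\begin{equation}\label{value}
\Theta(F)\equiv F(\phi)\pmod{\sigma(\phi)}\qquad(\phi\in\Nh).
\end{equation}

\subsubsection{The trivial orbit and the open orbits}

\begin{proposition}\label{trivial}
Suppose that $P$ contains a dilation group $A$ as in Theorem~\ref{key}, and that $\sigma$ satisfies \eqref{F}. Then $\sigma_{\Nh\setminus\{0\}}=\sigma^\circ$.
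\end{proposition}

\begin{proof}
A function $F\in\CS(\Nh\setminus\{0\},\sigma)$ is divisible by $|\xi|^{2k}$ for every $k$. So $\Theta(F)\in\n^{2k}\sigma$ by \eqref{rules}, and $\Theta(F)\in\sigma^\circ$.

Conversely, write $v\in\sigma^\circ$ as $\Theta(F)$ with $F\in\CS(\Nh,\sigma^\circ)$. Consider the equation $F=\Delta(\sum X_i\otimes F_i)$ in formal power series at $0$ with coefficients in $\sigma^\circ$. Its part of degree $j$ reads
\[
\sum_iX_iF_i^{(j)}=F^{(j)}+\sum_id\xi(X_i)F_i^{(j-1)}.
\]
This can be solved recursively, because $\sigma^\circ=\n\sigma^\circ$. Realize the $F_i$ as Schwartz functions by Borel's lemma. Then $F-\Delta(\sum X_i\otimes F_i)$ vanishes to infinite order at $0$, and $\Theta$ sends it to $v$.
\end{proof}

\begin{proposition}\label{open}
Suppose that the orbit $\CO$ of $\phi$ is open. Then $\Psi_\phi(\sigma)$ is Hausdorff, the functor $\Psi_\phi$ is exact, and there is a functorial isomorphism $\sigma_\CO\simeq\ind_{S_\phi}^P\Psi_\phi(\sigma)$.
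\end{proposition}

\begin{proof}
On a neighborhood $\mathcal U$ of $\phi$, choose a smooth map $\xi\mapsto g_\xi\in P$ with $g_\xi\phi=\xi$ and $g_\phi=1$. Take $\chi\in C_c^\infty(\mathcal U)$ with $\chi(\phi)=1$. Define a continuous operator on $\sigma$ by
\[
\Pi v=\Theta\big(\xi\mapsto\chi(\xi)g_\xi v\big).
\]
By \eqref{value}, $\Pi v\equiv v$ modulo $\sigma(\phi)$. If $v=(X-d\phi(X))w$, then $\chi(\xi)g_\xi v$ is the image of $\chi(\xi)g_\xi(X\otimes w)$ under $\Delta$, so $\Pi v=0$. Thus $\Pi$ is a projection with kernel $\sigma(\phi)$, and it is natural in $\sigma$. This proves the first two assertions.

Now induce the exact sequence $\n\otimes\sigma\to\sigma\to\Psi_\phi(\sigma)\to0$, whose first map is $X\otimes w\mapsto(X-d\phi(X))w$. By (Q4) we get an exact sequence
\[
\CS(\CO,\n\otimes\sigma)\xrightarrow{\ \Delta\ }\CS(\CO,\sigma)\xrightarrow{\ \beta\ }\ind_{S_\phi}^P\Psi_\phi(\sigma)\longrightarrow0.
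\]
Here $\beta(F)(g)$ is the class of $(gF)(\phi)$. By \eqref{value} this is the class of $g\Theta(F)$. On $\CS(\CO,\sigma)$ we therefore have
\[
\ker\Theta\subset\ker\beta=\operatorname{im}\Delta\subset\ker\Theta.
\]
So $\Theta$ and $\beta$ define the same quotient.
\end{proof}

These two propositions suffice for Theorem~\ref{BZ}. The rest of this subsection is needed only for Theorem~\ref{general}.

\subsubsection{The other orbits}
Let $\Omega\subset\Nh$ be open, semialgebraic and $P$-stable, with complement $Z$. For $j\ge0$ put
\[
\Omega_j=\{\xi:|\xi|<2^j,\ \operatorname{dist}(\xi,Z)>2^{-j}\}.
\]
The distance from $\Omega_j$ to the complement of $\Omega_{j+1}$ is at least $2^{-j-1}$. Mollification therefore gives cutoffs $e_j\in C_c^\infty(\Omega_{j+1})$ with $e_j=1$ on $\Omega_j$ and $|\partial^\alpha e_j|\le C_\alpha2^{j|\alpha|}$.

\begin{lemma}\label{cutoff}
A vector $v$ lies in $\sigma_\Omega$ if and only if the sequence $v-e_j\cdot v$ is rapid.
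\end{lemma}

\begin{proof}
A function $F\in\CS(\Omega,\sigma)$ decays at infinity and vanishes to infinite order on $Z$. By Taylor's formula, $(1-e_j)F$ is rapid in $\CS(\Nh,\sigma)$. Applying $\Theta$ gives one implication.

Conversely, put $e_{-1}=0$ and $v_j=(e_j-e_{j-1})\cdot v$. This sequence is rapid, its sum is $v$, and $e_{j+1}\cdot v_j=v_j$. So $\sum_je_{j+1}\otimes v_j$ converges in $\CS(\Omega,\sigma)$, and $\Theta$ sends it to $v$.
\end{proof}

\begin{lemma}\label{stable}
The class of $\sigma\in\Smod_P$ for which $\sigma_\Omega$ is closed contains the Mackey inductions. It is stable under closed subrepresentations, countable inverse limits and extensions.
\end{lemma}

\begin{proof}
On a Mackey induction $\sigma=\ind_{S_\phi}^P\tau$, the cutoff $e_j$ acts as multiplication by $e_j(g^{-1}\phi)$. If $\phi\notin\Omega$ this is zero, so $\sigma_\Omega=0$ by Lemma~\ref{cutoff}. Suppose that $\phi\in\Omega$. Then
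\[
\rho(g)=|g^{-1}\phi|+\operatorname{dist}(g^{-1}\phi,Z)^{-1}
\]
is a continuous semialgebraic function on $P$, so it has polynomial growth. The function $1-e_j(g^{-1}\phi)$ is supported where $\rho\ge2^j$. Hence $(1-e_j(g^{-1}\phi))\varphi(g)$ is rapid in $\CS(P,\tau)$ for each $\varphi\in\CS(P,\tau)$. It follows that $\sigma_\Omega=\sigma$.

Lemma~\ref{cutoff} shows that $\tau_\Omega=\tau\cap\sigma_\Omega$ for a closed subrepresentation $\tau\subset\sigma$. It also shows that a vector of $\sigma=\varprojlim\sigma_k$ lies in $\sigma_\Omega$ if and only if its image lies in $(\sigma_k)_\Omega$ for every $k$. This settles subrepresentations and limits.

Finally, suppose that $\tau$ and $\sigma/\tau$ are in the class. Let $v_l\in\sigma_\Omega$ tend to $0$ in $\sigma$. The images of the $v_l$ tend to $0$ in $(\sigma/\tau)_\Omega$. The map of Fr\'echet spaces $\sigma_\Omega\to(\sigma/\tau)_\Omega$ is onto, since $\CS(\Omega)\widehat\otimes-$ preserves surjections. So these images have lifts $u_l$ that tend to $0$ in $\sigma_\Omega$. The vectors $v_l-u_l\in\tau\cap\sigma_\Omega=\tau_\Omega$ tend to $0$ in $\tau$, hence in $\tau_\Omega$. Therefore $v_l\to0$ in $\sigma_\Omega$, and the two topologies on $\sigma_\Omega$ agree.
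\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Take $\Omega=\Nh\setminus Z_\ell$. By $\spadesuit$, the class of Lemma~\ref{stable} contains the principal series. It thus contains the irreducible representations, by (Q1), and then all representations of finite length. So $\pi_\ell$ is closed. Statement (1) follows from Lemma~\ref{finite}, Proposition~\ref{trivial} and Theorem~\ref{key}(2).

If $\CO_\ell$ is open, then $\Nh\setminus Z_\ell$ is the disjoint union of the open sets $\CO_\ell$ and $\Nh\setminus Z_{\ell+1}$. Hence $\pi_\ell=\pi_{\CO_\ell}+\pi_{\ell+1}$. The sum is direct, because the cutoffs of $\CO_\ell$ kill $\pi_{\ell+1}$ and converge to the identity on $\pi_{\CO_\ell}$. Now (2) follows from the open mapping theorem and Proposition~\ref{open}.
\end{proof}

\subsection{Mirabolic case}\label{mirabolic}
Let $\mathbb K=\R$ or $\C$, with its normalized absolute value and a non-trivial unitary character $\psi$. Embed $\GL_m=\GL_m(\mathbb K)$ in the upper left corner of $\GL_n$. The mirabolic subgroup of $\GL_m$ is $M_m=\GL_{m-1}\ltimes V_m$, where $V_m\simeq\mathbb K^{m-1}$ sits in the $m$-th column. For $m\ge2$, the character $\psi_m(x)=\psi(x_{m-1})$ has orbit $\widehat V_m\setminus\{0\}$ and stabilizer $M_{m-1}V_m$.

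For $\sigma\in\Smod_{M_m}$ and $\tau\in\Smod_{M_{m-1}}$, put
\begin{gather*}
\Psi(\sigma)=|\det|^{-1/2}\otimes\Psi_{\psi_m}(\sigma),\qquad
\Phi(\sigma)=\varprojlim_l\sigma/\mathfrak v_m^l\sigma,\\
I(\tau)=\ind_{M_{m-1}V_m}^{M_m}\big(|\det|^{1/2}\tau\boxtimes\psi_m\big).
\end{gather*}
By Proposition~\ref{open}, $\Psi(\sigma)\in\Smod_{M_{m-1}}$. The derivatives of \cite{AGS15} are $D^{k+1}=\Phi\circ\Psi^k$.

\begin{proof}[Proof of Theorem~\ref{BZ}]
Let $0\le k\le n-2$, $m=n-k$ and $\sigma=\Psi^k(\pi)$. We check \eqref{F} for $\sigma$, with $N=V_m$ and $H=\operatorname{diag}(1_{m-1},0_{k+1})$.

Let $\mathfrak u$ be the nilradical of the standard parabolic subgroup of $\GL_n$ of type $(m-1,k+1)$. It is the sum of $\mathfrak v_m$ and the spaces $\mathfrak u\cap\mathfrak v_j$ for $j>m$, and $d\psi_j$ vanishes on $\mathfrak u\cap\mathfrak v_j$. Hence $\sigma/\mathfrak v_m\sigma$ is a quotient of $\pi/\mathfrak u\pi$, and the actions of $H$ on the two differ by a scalar. So \eqref{F} follows from Lemma~\ref{finite}(1).

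Theorem~\ref{key}(2) and Propositions~\ref{trivial} and~\ref{open} now give a functorial exact sequence in $\Smod_{M_m}$:
\[
0\longrightarrow I(\Psi^{k+1}(\pi))\longrightarrow\Psi^k(\pi)\longrightarrow D^{k+1}(\pi)\longrightarrow0.
\]
Apply the exact functor $I^k$, and put $\pi_k=I^k(\Psi^k(\pi))$ for $0\le k\le n-1$. Then $\pi_{k+1}$ is a closed subrepresentation of $\pi_k$ with the required quotient. The last term is $\pi_{n-1}=I^{n-1}(D^n(\pi))$, because $V_1$ is trivial.
\end{proof}

\section{Homological comparison conjecture}\label{comp-sec}

Here $N$ is again arbitrary. The assertions of Theorem~\ref{comparison} can be checked on a subgroup of finite index. We may therefore assume that $G$ is connected, so that $L$ centralizes $H$. Put $E=\pi_K$ and consider the commutative square
\begin{equation}\label{square}
\begin{array}{ccc}
\rH_i(\n,E)&\longrightarrow&\rH_i(\n,\pi)\\
\downarrow&&\downarrow\\
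\rH_i(\n,\CJ(E))&\longrightarrow&\rH_i(\n,\CJ^\infty(\pi)).
\end{array}
\end{equation}
The proof has three steps.
\begin{enumerate}
\item[Step 1.] The right arrow is a continuous bijection. This follows at once from Lemma~\ref{finite}, Theorem~\ref{key} and the long exact sequence of $0\to\pi^\circ\to\pi\to\CJ^\infty(\pi)\to0$.
\item[Step 2.] The left arrow is an isomorphism.
\item[Step 3.] The bottom arrow is the inclusion of a Harish-Chandra module in its globalization.
\end{enumerate}

\subsection{Details of the proof}

\begin{lemma}\label{algebraic}
The map $\rH_i(\n,E)\to\rH_i(\n,\CJ(E))$ is an isomorphism.
\end{lemma}

\begin{proof}
First consider $U=\U(\n^0)$, graded by $\operatorname{ad}H$. The completion $\CJ(U)$ is the product of the graded pieces. So the Koszul complex of $U$ is the direct sum of its homogeneous subcomplexes, and that of $\CJ(U)$ is their product. As $U$ is free over $\U(\n)$, its only homology is $U/\n U$, in degree $0$ and weight $0$. Hence $U$ and $\CJ(U)$ have the same $\rH_0$ and no higher homology.

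By (Q2), $E$ has a resolution by free $U$-modules of finite rank. By (Q3), its completion resolves $\CJ(E)$. These two resolutions compute the two homologies, and they have the same complex of coinvariants.
\end{proof}

Put $E_k=E/\n^kE$. Since $\n^jE/\n^{j+1}E$ is a quotient of $\n^{\otimes j}\otimes E_1$, (Q2) shows that $E_k$ is a Harish-Chandra module of $L$.

\begin{lemma}\label{level}
The natural map $E_k\to\pi/\ov{\n^k\pi}$ identifies its target with $E_k^\infty$.
\end{lemma}

\begin{proof}
The image is dense and has finite-dimensional $K_L$-isotypic components. It is therefore the whole space of $K_L$-finite vectors of $\pi/\ov{\n^k\pi}\in\Smod_L$. It remains to prove injectivity.

Let $\tau=E_k^\infty$. By (Q1), the action $\n\otimes E_k\to E_k$ extends to a continuous $L$-map $\n\otimes\tau\to\tau$. By density this is a Lie algebra action with $\n^k\tau=0$. Exponentiating it makes $\tau$ an object of $\Smod_P$. The group $N$ acts trivially on the graded pieces of the finite filtration $(\n^jE_k)^\infty$ of $\tau$. So $\ind_P^G\tau$ is a Casselman--Wallach representation.

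Write $[v]\in\tau$ for the class of $v\in E$. Define $F_v\in\ind_P^G\tau$ by $F_v(g\kappa)=g[\kappa v]$ for $g\in P$ and $\kappa\in K$. The map $v\mapsto F_v$ is $K$-equivariant. The identity $(XF_v)(1)=[Xv]$ holds for $X\in\mathfrak p$ and for $X\in\mathfrak k$, hence for all $X\in\g$. Translating by $K$ shows that $v\mapsto F_v$ is a $(\g,K)$-map.

By (Q1) this map extends continuously to $\pi$. Evaluation at $1$ then gives a continuous $P$-map $\pi\to\tau$ that extends $E\to E_k$. It kills $\ov{\n^k\pi}$, which proves injectivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comparison}]
We carry out Step 3. Each $E_k$ is a finite direct sum of generalized eigenspaces of $H$. The eigenvalues on $\n^kE/\n^{k+1}E$ have real part at least $k-c$, with $c$ independent of $k$. So for each $\lambda\in\C$, the generalized $\lambda$-eigenspace of $E_k$ stabilizes as $k\to\infty$ to a Harish-Chandra module $E_{[\lambda]}$ of $L$. By Lemma~\ref{level},
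\[
\CJ(E)=\prod_\lambda E_{[\lambda]},\qquad\CJ^\infty(\pi)=\prod_\lambda E_{[\lambda]}^\infty.
\]

The operator $X_i$ shifts $\lambda$ by $m_i$, so the Koszul differential preserves total weight. Let $(\wedge^i\n)_j$ be the $j$-eigenspace of $H$, and put
\[
C_i^\mu=\bigoplus_j(\wedge^i\n)_j\otimes E_{[\mu-j]}.
\]
Each $C^\mu$ is a finite complex of Harish-Chandra modules of $L$. The Koszul complexes of $\CJ(E)$ and $\CJ^\infty(\pi)$ are $\prod_\mu C^\mu$ and $\prod_\mu(C^\mu)^\infty$. By (Q1), the bottom arrow of \eqref{square} is therefore
\[
\prod_\mu\rH_i(C^\mu)\longrightarrow\prod_\mu\rH_i(C^\mu)^\infty,
\]
with the product topology on the right. The left side has finite length, by Lemma~\ref{algebraic} and (Q2). So only finitely many factors are non-zero, and Step 3 follows.

By Steps 1--3, the right arrow of \eqref{square} is a continuous $L$-equivariant bijection $\rH_i(\n,\pi)\to\rH_i(\n,E)^\infty$, compatible with the maps from $\rH_i(\n,E)$. Its source is thus Hausdorff, and hence Fr\'echet. By the open mapping theorem it is an isomorphism.
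\end{proof}

\end{document}
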